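\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\SG{\mathcal S}\def\cU{\mathcal U}\def\cK{\mathcal K}\def\cG{\mathcal G}
\def\cL{\mathcal L}\def\cB{\mathcal B}\def\cI{\mathcal I}
\def\bu{{\bf u}}\def\ba{{\bf a}}
\def\urk{\operatorname{urk}}\def\diag{\operatorname{diag}}
\def\per{\operatorname{per}}\def\Opt{\operatorname{Opt}}\def\pr{\operatorname{pr}}

\begin{document}
\title[The decidability threshold for the ultimate rank]{The decidability threshold for the ultimate rank of tropical matrix semigroups}
\author{Claude}
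\date{Autonomous unpublished manuscript}

\begin{abstract}
The ultimate rank of a semigroup of $n\times n$ max-plus matrices is the least ultimate rank of its elements. Given finitely many rational generators, it is known that one can decide whether this rank equals $n$, and that one cannot compute it in dimension $1109$. We locate the exact boundary: the question whether the ultimate rank is at least $r$ is decidable if and only if $r\le1$ or $n\le 3r$. In particular, the ultimate rank is computable precisely in dimensions up to $6$. The positive part rests on a geometric characterization of the semigroups of ultimate rank at least $r$, valid for every $r$. As a byproduct of the negative part, comparison of max-plus automata is undecidable with three states, which is optimal.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{{\bf Introduction}}

Matrices over the max-plus semiring have several inequivalent ranks. Guillon, Izhakian, Mairesse and Merlet \cite{GIMM} showed that these ranks agree at the limit points of the powers of a matrix. They called the common value the ultimate rank, and extended it to semigroups. For a finitely generated semigroup $\SG$ of $n\times n$ matrices, they characterized the case $\urk(\SG)=n$ and decided it in polynomial time. They asked how to compute $\urk(\SG)$ in general.

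Daviaud, Guillon and Merlet \cite{DGM} proved that this is impossible: whether $\urk(\SG)=1$ is undecidable for seven matrices of dimension $1109$. They derived this from the undecidability of comparison for max-plus automata with $553$ states. They also showed that the ultimate rank is computable when all entries are finite and rational. Recently, Oka \cite{Oka} proved that comparison is decidable for two states. To our knowledge, once $-\infty$ entries are allowed, no decision procedure for $\urk(\SG)\ge r$ was known for any $1<r<n$.

The present paper settles every pair $(n,r)$. We prove (Theorem~\ref{th:main}):
\[
\text{``}\urk(\SG)\ge r\text{'' is decidable in dimension } n
\quad\Longleftrightarrow\quad r\le 1\ \text{ or }\ n\le 3r .
\]
The first step extends the geometric characterization of \cite{GIMM} from $r=n$ to all $r$ (Theorem~\ref{th:frame}). Ultimate rank at least $r$ amounts to the existence of $r$ initial vectors whose optimal paths always have equal weights and never meet. For $n\le3r$, one of these vectors has at most three coordinates that matter. From this we deduce that the property has a proof in Presburger arithmetic (Theorem~\ref{th:inv}). One more dimension leaves room to simulate a counter machine. The simulation lowers the bound of $553$ states to $3$ (Theorem~\ref{th:three}), and so closes the gap left by \cite{DGM,Oka}.

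Several ideas are borrowed. Penalizing incorrect runs of a counter machine through a maximum comes from the proofs of Krob's theorem \cite{Krob} in \cite{ABK,DGM}. The restart letter and the block-diagonal reduction are taken from \cite{DGM}, and the arithmetic coding of machines goes back to \cite{Conway,Minsky}. Lemma~\ref{le:thin} extends the one-counter analysis of \cite{Oka}. Deciding a problem by searching for a semilinear invariant follows Leroux \cite{Leroux}.

\section{{\bf Preliminaries}}

\subsection{The ultimate rank}
We work over $(\R\cup\{-\infty\},\vee,+)$, where $\vee=\max$, and write $AB$ for the tropical product. A scalar is added to a matrix entrywise. The \emph{null} matrix has only $-\infty$ entries. We write $\|A\|$ for the largest entry of $A$. The \emph{spread} of a matrix or vector is the difference between its largest and smallest finite entries.

A square matrix is \emph{non-singular} if its permanent is finite and attained by a single permutation. The factors of a non-singular product are non-singular, and their permanents add up \cite[Proposition 3.2]{GIMM}. The \emph{tropical rank} is the largest size of a non-singular submatrix. It is the smallest of the usual ranks, and it does not increase under multiplication.

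Let $\rho(A)$ be the maximal mean weight of a circuit in the graph of $A$. The circuits attaining it form the \emph{critical graph}. The \emph{ultimate rank} $\urk(A)$ is the sum of the cyclicities of the strongly connected components (scc) of the critical graph. It is $0$ if $A$ is nilpotent. Otherwise it is the tropical rank of every limit point of $A^k-k\rho(A)$, see \cite[Theorem 5.2 and its proof]{GIMM}. It follows that $\urk(BC)=\urk(CB)$. An $s\times s$ matrix of ultimate rank $s$ is non-singular and satisfies $\per=s\rho$.

Call an integer matrix $P$ \emph{normalized} if $\rho(P)=0$ and every critical node carries a critical loop. Every non-nilpotent integer matrix has a power which is normalized up to a scalar. If $P$ is normalized and $s=\urk(P)$, then $P^k$ converges to an idempotent $E$, all of whose ranks equal $s$. Choose one representative in each of the $s$ critical scc. Then $E=UV$, where $U$ and $V$ consist of the corresponding columns and rows of $E$, and $E$ has diagonal entries $0$ at the representatives \cite[\S3.7]{BCOQ}.

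We use the following form of \cite[Lemma 6.3, Theorems 6.4 and 6.5, \S6.2]{GIMM}.

\begin{theorem}\label{th:gimm}
Let $\mathcal F$ be a finite set of rational $s\times s$ matrices, all of whose products have ultimate rank $s$. There is ${\bf y}\in\Q^s$, depending only on $\bigvee_{N\in\mathcal F}(N-\rho(N))$, such that for each $N\in\mathcal F$ the maximal entries of $\diag(-{\bf y})N\diag({\bf y})$ form the graph of a permutation.
\end{theorem}

From now on, $\SG$ is generated by $n\times n$ matrices $A_a$, $a\in\Sigma$, with $\Sigma$ finite and entries in $\Q\cup\{-\infty\}$. We write $A_w$ for the product along a word $w$, the empty word giving the identity. Following \cite{DGM}, we set
\[
\urk(\SG)=\min\{\urk(P)\mid P\in\SG\}.
\]
The \emph{components} of $\SG$ are the scc of the graph of $\bigvee_aA_a$. We call $\SG$ \emph{completely reducible} if no arc joins two components. Deleting such arcs changes no critical graph, so this can always be assumed.

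In \cite{GIMM}, $\urk(\SG)$ is defined as the least rank in the projective closure of $\SG$, and also as the least ultimate rank in that closure. These two numbers can differ. For
$A=\left[\begin{smallmatrix}0&0\\-\infty&-1\end{smallmatrix}\right]$ and
$B=\left[\begin{smallmatrix}-1&0\\-\infty&0\end{smallmatrix}\right]$,
the products $A^kB^k$ tend to a nilpotent matrix of rank $1$. For completely reducible semigroups, the least rank in the closure agrees with our definition (Corollary~\ref{co:closure}).

\subsection{Semilinear sets}
A subset of $\Z^d$ is \emph{linear} if it has the form $b+\N p_1+\dots+\N p_m$; the $p_i$ are its \emph{periods}. Finite unions of linear sets are \emph{semilinear}. These are exactly the sets definable in Presburger arithmetic, which is decidable \cite{GS}. A set of matrices over $\Z\cup\{-\infty\}$ is semilinear if it is so for each pattern of finite entries. A map is semilinear if its graph is.

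A \emph{2-VASS} is a finite graph whose arcs carry vectors of $\Z^2$. A \emph{run} is a path along which the sum of an initial vector and the vectors read so far stays in $\N^2$. A \emph{scheme} is a set of paths $\alpha_0\theta_1^*\alpha_1\cdots\theta_m^*\alpha_m$, where the $\theta_i$ are cycles.

\begin{theorem}[{\cite{LS}, \cite[Theorem 1]{BFGHM}}]\label{th:flat}
Every 2-VASS has a finite set of schemes such that, whenever a run joins two configurations, some run following one of these schemes joins them. In particular, its reachability relation is semilinear.
\end{theorem}

The last assertion also holds when one counter ranges over $\Z$, as one sees by starting that counter high enough.

\begin{lemma}\label{le:one}
Let $\to$ be a relation on finitely many copies of $\N$, and let $\cG$ be the closure under $\to$ of a semilinear set. Assume that $\to$ is a finite union of semilinear relations $R$, each from one copy to one copy, and each satisfying one of the following:
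\begin{enumerate}[\upshape(a)]
\item $R(\cG)$ lies in a semilinear subset of $\cG$;
\item there is $(p,p')\in\N^2\setminus\{0\}$, with $p=p'$ or $pp'=0$, such that $k+jp\to k'+jp'$ for all $(k,k')\in R$ and $j\in\N$.
\end{enumerate}
Then $\cG$ is semilinear.
\end{lemma}

Observe that (a) holds if $k$ or $k'$ is bounded on $R$. If $k-k'$ is bounded, then each linear piece of $R$ is finite or satisfies (b).

\begin{proof}
If $p=0$, then $R(\cG)+p'\N$ is a semilinear subset of $\cG$. If $p'=0$, then $\cG$ contains the image under $R$ of every class modulo $p$ that it meets infinitely often. So (a) holds in both cases. Add the sets given by (a) to the initial set.

We may now assume that each remaining $R$ is linear, has no period $(0,p')$ with $p'>0$, and satisfies (b) with a common $p=p'$. We may also assume that the initial set consists of a finite set and of progressions of period $p$. Replace $R$ by $R+\N(p,p)$. The resulting relation is finitely branching and invariant under the shift by $p$.

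Call a class modulo $p$ \emph{rising} if one of its elements leads to a larger one, and fix such a pair in each rising class. Let $p_1$ be a common multiple of $p$ and of the increments of these pairs. Suppose that a path starts in an initial progression, or visits a rising class at or above its chosen element. Then its endpoint $k$ satisfies $k+p_1\N\subset\cG$, and the points with this property form a semilinear set. The other paths without repetition from the initial set are finite in number, by K\"onig's lemma. Indeed, an infinite one would visit some class at arbitrarily large values.
\end{proof}

\section{{\bf Semigroups of ultimate rank at least $r$}}

\subsection{Statements}

\begin{theorem}[Decidability threshold]\label{th:main}
Consider the problem of deciding, given the generators of $\SG$, whether $\urk(\SG)\ge r$. One algorithm solves it for all $(n,r)$ with $r\le1$ or $n\le3r$. For each fixed $(n,r)$ with $r\ge2$ and $n>3r$, it is undecidable, even for completely reducible semigroups with integer entries.
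\end{theorem}

\begin{corollary}
The ultimate rank of finitely generated semigroups of rational $n\times n$ matrices is computable if and only if $n\le6$.
\end{corollary}

Theorem~\ref{th:main} is proved in Sections~\ref{se:undec} and~\ref{se:dec}. Its positive part relies on the following notion.

\begin{definition}
A set of positions in an $r\times n$ matrix is \emph{admissible} if it meets every row and has at most one position in each column. An \emph{$r$-frame} of $\SG$ is a pair $(X,\bu)\in\Q^{r\times n}\times\Q^n$ such that, for every word $w$ with $A_w$ non-null, the maximal entries of $XA_w\diag(\bu)$ form an admissible set.
\end{definition}

\begin{theorem}[Geometric characterization]\label{th:frame}
Let $\SG$ be completely reducible and let $r\ge1$. Then $\urk(\SG)\ge r$ if and only if $\SG$ has an $r$-frame and does not contain the null matrix.
\end{theorem}

\begin{corollary}\label{co:closure}
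If $\SG$ is completely reducible, then $\urk(\SG)$ is the least rank of a matrix in its projective closure, for each of the ranks considered in \cite{GIMM}.
\end{corollary}

\begin{example}
The matrices $\diag(0,0,-1,-1)$ and $\diag(-1,-1,0,0)$ generate a semigroup of ultimate rank $2$. A $2$-frame is given by
$X=\left[\begin{smallmatrix}0&-1&0&-1\\-1&0&-1&0\end{smallmatrix}\right]$ and $\bu=0$. This semigroup is projectively infinite, which cannot happen at maximal ultimate rank \cite[Lemma 6.2]{GIMM}.
\end{example}

\subsection{Proof of Theorem~\ref{th:frame} and Corollary~\ref{co:closure}}
By scaling, we may assume that the generators have integer entries.

Suppose that $(X,\bu)$ is an $r$-frame, and let $Q$ be a limit of matrices $A_w-\|A_w\|$. The finite entries of $Q$ are eventually attained, so the maximal entries of $XQ\diag(\bu)$ form an admissible set. Let $h$ be their value, and choose $k_i,l_i$ with $X_{ik_i}+Q_{k_il_i}+u_{l_i}=h$. For $j\ne i$ we have $X_{ik_i}+Q_{k_il_j}+u_{l_j}<h$. Hence $(Q_{k_il_j})_{i,j}$ is a non-singular $r\times r$ submatrix. Applied to the limits of normalized powers, this proves sufficiency. Combined with necessity, it also proves the corollary.

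Now assume that $\urk(\SG)\ge r$. Then no element of $\SG$ is nilpotent. The \emph{support} of $P\in\SG$ is the set of components containing a critical node of $P$.

\smallskip
\emph{Step 1: the inclusion-minimal supports are pairwise disjoint.} Let $P,P'$ be normalized, with critical nodes in a common component. Let $v,v'$ label paths joining these nodes in the two directions. Then $\rho(P^kA_vP'^kA_{v'})$ is bounded below. In a component outside either support, the entries of this product tend to $-\infty$. So the intersection of the two supports contains a support.

\smallskip
\emph{Step 2: one minimal support.} Fix a minimal support $\cK$. Among the elements with support $\cK$, take a normalized $P$ of least ultimate rank $s\ge r$. Write $\lim P^k=E=UV$, and let $\mathcal N$ be the semigroup generated by the $s\times s$ matrices $N_w=VA_wU$.

Suppose that $N=N_{w_1}\cdots N_{w_m}$ is not nilpotent. It has the same ultimate rank as $EA_{w_1}\cdots EA_{w_m}$. For large $k$, the latter has the same critical graph as $P^kA_{w_1}\cdots P^kA_{w_m}$. The support of this product lies in $\cK$, so it equals $\cK$. Thus $\urk(N)=s$.

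Next, let $N\in\mathcal N$ have a finite entry $N_{ij}$. The representatives $i$ and $j$ lie in the same component, so $(N_w)_{ji}$ is finite for some $w=w(i,j)$. Then $NN_w$ is not nilpotent, so it is non-singular. Hence $N$ is non-singular, and in particular not nilpotent. The non-null elements of $\mathcal N$ therefore form a semigroup in which every element has ultimate rank $s$ and $\rho=\per/s$ is additive.

In particular, $N_{ij}-\rho(N)\le\rho(N_w)-(N_w)_{ji}$. So the entries of the matrices $N-\rho(N)$, which lie in $\frac1s\Z\cup\{-\infty\}$, are bounded above. Their entrywise supremum is attained on a finite family. Apply Theorem~\ref{th:gimm} to this family enlarged by any one non-null $N_w$. We get a single $\bf y$ such that each $\diag(-{\bf y})N_w\diag({\bf y})$ is null or has its maximal entries on a permutation.

Let $X^\cK$ consist of $r$ rows of $\diag(-{\bf y})V$, and let $\bu^\cK=U{\bf y}$. For all words $v,v'$, the matrix $X^\cK A_v\diag(A_{v'}\bu^\cK)$ is null or its maximal entries form an admissible set. Indeed, two maximal entries in one column would give two in one column of $\diag(-{\bf y})N_{vv'}\diag({\bf y})$.

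\smallskip
\emph{Step 3: assembly.} Let $\Omega$ be the set of nodes in the components of the minimal supports. There is a constant $C$ such that
\begin{equation}\label{eq:dom}
\|A_w\|\le C+\max_{k,l\in\Omega}(A_w)_{kl}\qquad\text{for all }w.
\end{equation}
To see this, close a best path for $w$ by a word $v$ of bounded length. Then $\rho(A_{wv})\ge\|A_w\|-O(1)$. The support of $A_{wv}$ contains a minimal one, so $A_{wv}$ has a critical circuit in $\Omega$.

For $k\in\Omega$, let $\cK(k)$ be its minimal support. Let $v_k$ label a path from a representative for $\cK(k)$ to $k$, and let $v'_k$ label a path back. Set
\[
X=\bigvee_{k\in\Omega}\bigl(\varepsilon_k+X^{\cK(k)}A_{v_k}\bigr),\qquad
\bu=\bigvee_{l\in\Omega}\bigl(\varepsilon'_l+A_{v'_l}\bu^{\cK(l)}\bigr).
\]
Then $XA_w\diag(\bu)$ is a maximum of terms indexed by $(k,l)$, and the terms with $\cK(k)\ne\cK(l)$ are null. Choose the rationals $\varepsilon_k,\varepsilon'_l$ so that the sums $\varepsilon_k+\varepsilon'_l$ are pairwise incongruent modulo $\frac1d\Z$, where $d$ is a common denominator of all the $X^\cK$ and $\bu^\cK$. All maximal entries then come from a single term, so they form an admissible set.

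By \eqref{eq:dom}, their value is at least $\|A_w\|-O(1)$. We can therefore replace the $-\infty$ entries of $X$ and $\bu$ by a very negative number without changing the maximal entries. This gives an $r$-frame. \qed

\section{{\bf The undecidable range}}\label{se:undec}

\subsection{Statement}

\begin{theorem}\label{th:three}
Given finitely many $3\times3$ matrices over $\Z\cup\{-\infty\}$, one of which has only finite entries, it is undecidable whether all their products $P$ satisfy $\rho(P)\ge0$.
\end{theorem}

The condition is equivalent to $\|P\|\ge0$ for all products. So it is undecidable whether a three-state max-plus automaton, with all states initial and final, computes a nonnegative function. For two states this is decidable \cite{Oka}.

Theorem~\ref{th:three} implies the negative part of Theorem~\ref{th:main}. Replace each generator $A$ by the block-diagonal matrix with $r$ copies of $A$, one block $(0)$ of size one, and a null block of size $n-3r-1$. The image of a product $P$ has ultimate rank at least $r$ if $\rho(P)\ge0$, and ultimate rank $1$ otherwise.

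\subsection{Proof of Theorem~\ref{th:three}}
Take a deterministic two-counter machine with states $0,\dots,N-1$, which starts with empty counters and empties them before halting. Its halting problem is undecidable \cite{Minsky}. Code the counters by $m=2^{c_1}3^{c_2}$. In a non-halting state $s$, the machine performs one of two instructions, with $p\in\{2,3\}$:
\begin{itemize}
\item multiply $m$ by $p$ and go to $s'$;
\item if $p\mid m$, divide $m$ by $p$ and go to $s'$; otherwise go to $s''$.
\end{itemize}
Set $p(s)=p$ for a test, and $p(s)=1$ for all other states.

We first simulate it by a machine with counters $\alpha,\beta\in\N$ and only six modes $F_p,B_p$, $p\in\{1,2,3\}$. The configuration $(s,m)$ is represented by $(F_{p(s)},Nm+s,0)$. The rules are as follows.
\begin{center}
\begin{tabular}{c|l|c|c}
Mode & Condition & Added to $(\alpha,\beta)$ & New mode\\ \hline
$F_p$ & $\alpha\ge pN$ & $(-pN,N)$ & $F_p$\\
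$F_1$ & $\alpha=s$, and $s$ multiplies by $p$ & $(-s,s')$ & $B_p$\\
$F_p$ & $\alpha=s$, and $s$ tests $p$ & $(-s,s')$ & $B_1$\\
$F_p$ & $\alpha=jN+s$, $0<j<p$, and $s$ tests $p$ & $(-s,s'')$ & $B_p$\\
$B_p$ & $\beta\ge N$ & $(pN,-N)$ & $B_p$\\
$B_p$ & $\beta=s<N$ & $(s,-s)$ & $F_{p(s)}$
\end{tabular}
\end{center}
A pass through $F_p$ divides $m$ by $p$ with remainder, and the next pass multiplies the quotient as required. The original machine halts if and only if the new one reaches $(F_1,N+s_{\rm halt},0)$.

Now identify the six modes with the six orderings of three coordinates. Code a configuration by the row vector ${\bf x}\in\Z^3$ whose entries, in the order given by the mode, are
\[
2\alpha+\beta+3,\qquad \beta-\alpha,\qquad-\alpha-2\beta-3 .
\]
Their sum is $0$ and their successive differences are $3\alpha+3$ and $3\beta+3$. So the mode and condition of a rule are expressed by inequalities $x_j\ge x_i+c$. Its effect is a permutation followed by a translation of sum $0$.

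To the rule we associate the matrix which first replaces $x_j$ by $\max(x_j,x_i+c)$ for all these inequalities, then permutes, and then translates. This matrix never decreases the sum of the coordinates, and it preserves the sum exactly when the inequalities hold. Let ${\bf x}^0$ and $\bf y$ code the initial and final configurations. For every word $w$ of rules, ${\bf x}^0A_w-{\bf y}$ is an integer vector with nonnegative sum. It vanishes if and only if $w$ is a halting computation. In all other cases it has an entry at least $1$.

Add the generator $R$ given by $R_{ij}=x^0_j-y_i-1$. It has rank one, so
\[
\rho(A_{w_1}R\cdots A_{w_k}R)=\sum_{i=1}^k\bigl(\|{\bf x}^0A_{w_i}-{\bf y}\|-1\bigr).
\]
Every product containing $R$ has this form up to a cyclic shift, which preserves $\rho$. A product without $R$ has nonnegative permanent, so $\rho\ge0$. Thus some product has $\rho<0$ if and only if the machine halts. \qed

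\section{{\bf The decidable range}}\label{se:dec}

\subsection{Statement}

\begin{theorem}\label{th:inv}
Let $n\le3r$. Assume that the generators have integer entries and that $(X_0,\bu_0)$ is an integer $r$-frame. There is a semilinear set $\cI$ of $r\times n$ matrices such that:
\begin{enumerate}[\upshape(i)]
\item $X_0\in\cI$, and $\cI A_a\subset\cI$ for all $a\in\Sigma$;
\item for every non-null $X\in\cI$, the maximal entries of $X\diag(\bu_0)$ form an admissible set.
\end{enumerate}
\end{theorem}

This implies the positive part of Theorem~\ref{th:main}. Make $\SG$ completely reducible. Whether $\SG$ contains the null matrix depends only on a finite Boolean semigroup, so this is decidable. That settles $r\le1$.

If $\SG$ does not contain the null matrix, run two searches in parallel. The first looks for a product of ultimate rank less than $r$. The second looks for a scaling of the generators to integers, an integer pair $(X_0,\bu_0)$, and a Presburger formula defining a set that satisfies (i) and (ii). These conditions are decidable, and they imply that $(X_0,\bu_0)$ is a frame. By Theorems~\ref{th:frame} and~\ref{th:inv}, exactly one search succeeds.

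The rest of the section proves Theorem~\ref{th:inv}. The set of matrices $X_0A_w$ need not be tractable, since three coordinates can simulate a counter machine. We use instead that any failure of (ii) is witnessed by just two paths.

\subsection{Relevant entries}
Let $L$ bound the absolute values of the finite entries of the generators. Constants implied by $O(1)$ depend only on the generators and the frame. We identify matrices that differ by an integer scalar. A \emph{ray} is a set $\{Y+kV\mid k\in\N\}$, where $V$ is an integer array on the finite positions of $Y$. If $V$ is constant, the ray is a point.

Let $\cU=\{A_w\bu_0\}$. For an $r\times n$ matrix $X$ and $\bu\in\cU$, set $h_X(\bu)=\|X\diag(\bu)\|$. Let $\Opt(X,\bu)$ be the set of positions attaining this value, which we call \emph{optimal}; it is empty if the value is $-\infty$. An entry is \emph{relevant} if it is optimal for some $\bu$. We obtain $\widehat X$ from $X$ by deleting the other entries, that is, replacing them by $-\infty$.

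The entry $(i,l)$ of $XA_v$ \emph{arises from} the entry $(i,k)$ of $X$ if it equals $X_{ik}+(A_v)_{kl}$. Relevant entries arise only from relevant entries. So deleting irrelevant entries of $X$ changes no set $\Opt(XA_v,\bu)$. For a function $h$ on $\cU$, put
\[
b_m(h)=\inf\{h(\bu)-u_m\mid \bu\in\cU,\ u_m\ne-\infty\}.
\]
Then $X_{im}\le b_m(h_X)$, and a finite entry is relevant exactly when equality holds.

Call $X$ \emph{safe} if every nonempty set $\Opt(XA_v,\bu)$ is admissible. The \emph{reachable} matrices $X_0A_w$ are safe, because two optimal entries in one column can be continued along a common best path to $\bu_0$. Call $X$ \emph{thin} if it is null, or if two entries of one row, possibly equal, suffice to compute $h_X$ on all of $\cU$. Call $X$ \emph{fat} if it is safe and not thin.

In a safe matrix, the relevant entries of any one row compute $h_X$. Two relevant entries never share a column, since they would be equal and optimal together. Hence fat matrices exist only if $n=3r$. They have three relevant entries in each row and one in each column, and each of these is, for some $\bu$, the only optimal entry in its row.

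For safe $X$, let $x_m$ be the maximum of column $m$. The \emph{colour} of a relevant column is the row of its relevant entry. A \emph{transversal} is a set of $r$ relevant columns of distinct colours. The \emph{width} of a pair $(X,\bu)$ with $h_X(\bu)$ finite is the least spread of $x$ on a transversal of optimal columns. Optimal entries extend forwards and backwards along optimal paths. So the widths of $(X,A_a\bu)$ and $(XA_a,\bu)$ differ by at most $2L$.

\begin{lemma}\label{le:ramsey}
There is $D$ such that every pair $(X,\bu)$ of width greater than $D$, with $X$ safe, has the following properties.
\begin{enumerate}[\upshape(i)]
\item The optimal columns form one transversal $T$. The other columns form two transversals $G^+$ and $G^-$, each of which is the set of optimal columns for some vector of $\cU$.
\item On each of $G^+$ and $G^-$, the spread of $x$ is at most $D$, and $x+\bu$ is constant.
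\item The values of $x$ on $G^+$ exceed those on $T$, which exceed those on $G^-$, by more than $2L$. The order is reversed for $\bu$.
\end{enumerate}
Moreover, the two gaps of $x$ in {\upshape(iii)} tend to infinity with the width.
\end{lemma}

We call such a pair a \emph{bump}, and $G^+,T,G^-$ its \emph{blocks}. By (i), its matrix is fat.

\begin{proof}
It suffices to show that every sequence of pairs $(X^i,\bu^i)$ with widths tending to infinity has a subsequence satisfying (i)--(iii), with bounded spreads in (ii) and gaps tending to infinity. We may assume that the $x^i$ have the same finite positions, and likewise the $\bu^i$. By Ramsey's theorem, we may assume that the optimal columns of $(X^i,\bu^j)$ form fixed sets $G^-$, $T$, $G^+$ for $i<j$, $i=j$, $i>j$ respectively. Each of these sets contains all colours.

For $k,l\in G^-$ and $i<j$, we have $x^i_k-x^i_l=u^j_l-u^j_k$. After dropping the first term of the sequence, both sides are constant. The same holds for $G^+$. If $T$ met one of these sets, it would contain it, and the widths would be bounded. So $T$ is disjoint from both.

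For $l\in T$ and $k\in G^-\cup G^+$, put $d_{ij}=(x^i_l-x^i_k)+(u^j_l-u^j_k)$. Then $d_{ii}>0$ and $d_{ij}+d_{ji}=d_{ii}+d_{jj}>0$. Hence $k$ is not in both $G^-$ and $G^+$. As $n\le3r$, the three sets are transversals and partition the columns.

For $k\in G^-$ and $i<j$ we have $d_{ij}<0$. Comparing with $d_{jj}$ and $d_{ii}$ shows that $x^i_l-x^i_k$ increases strictly with $i$, and that $u^i_l-u^i_k$ decreases strictly. The case of $G^+$ is symmetric.
\end{proof}

\subsection{Thin matrices}

\begin{lemma}\label{le:thin}
There is a semilinear set $\Theta$ of thin matrices, containing all the safe ones, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The map $X\mapsto\widehat X$ is semilinear on $\Theta$, and its image $\widehat\Theta$ is a finite union of rays.
\item If $Y,Y'\in\widehat\Theta$ and $h_{Y'}=h_{YA_a}$, then the spread of $Y'$ is $O(1)$ or differs from that of $Y$ by $O(1)$.
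\item If $X$ is safe and thin and $XA_a$ is fat, then the relevant entries of $XA_a$ lie in two intervals of length $2L+2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h^{kl}_z(\bu)=\max(u_k,u_l-z)$ for $z\in\N$. Let $X$ be safe and thin, with $h_X=h^{kl}_z$ computed by the entries $X_{ik}=0$ and $X_{il}=-z$. Let $\ba,\ba'$ be rows $k,l$ of $A_a$. Then $h_{XA_a}$ is the function
\[
f_z(\bu)=\max(\ba\bu,\ \ba'\bu-z).
\]
Suppose that $XA_a$ is fat. Each relevant entry in its row $i$ is the only optimal one in that row for some $\bu$. So it is an entry of $\ba\vee(\ba'-z)$, and lies within $L$ of $0$ or $-z$. Two of the three are then within $2L$ of each other, so $XA_a$ belongs to no bump. Hence every column lies in a transversal of spread at most $D$. All relevant entries are therefore within $L+D$ of $0$ or $-z$, which gives (iii).

Let $Z_{kl}$ be the set of values $z$ that occur for such matrices $X$. Suppose that it is infinite, and fix $a$. We claim that one of the following holds for all large $z$, with constants independent of $z$:
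\begin{itemize}
\item[(A)] each $b_m(f_z)$ has the form $c_m$ or $c_m-z$, where $c_m\in\Z\cup\{-\infty\}$;
\item[(B)] $f_z=c+h^{k'l'}_{z+d}$, where $Z_{k'l'}$ is infinite.
\end{itemize}
The function $b_m(f_z)$ is non-increasing in $z$, and $b_m(f_z)+z$ is non-decreasing. So it is enough to obtain (A) for infinitely many $z$. We obtain it if $\ba$ is null. By the previous paragraph, we also obtain it if $XA_a$ is fat for infinitely many $z\in Z_{kl}$.

Otherwise, $f_z=c_z+h^{k'l'}_{z'}$ for infinitely many $z$, with $k',l'$ fixed and $z'\in Z_{k'l'}$. Evaluating at $\bu_0$ shows that $c_z$ is bounded, so we may take it equal to a constant $c$. If $z'$ takes some value infinitely often, we get (A). If not, letting $z\to\infty$ gives $\ba\bu=c+u_{k'}$ on $\cU$. Since $f_{z+t}(\bu)=\max(\ba\bu,f_z(\bu)-t)$ for $t\ge0$, any one of the pairs $(z,z')$ now gives (B).

Next, we have
\[
b_m(h^{kl}_z)=\min\Bigl(h^{kl}_z(\bu_0)-(\bu_0)_m,\ \min_{a,m'}\bigl(b_{m'}(f_z)-(A_a)_{mm'}\bigr)\Bigr),
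\]
where $(A_a)_{mm'}$ ranges over finite entries. By its definition, $b_m$ is the infimum over all finite unfoldings of this formula. Unfold through the steps of type (B), and stop at $\bu_0$, at a step of type (A), or at a bounded value of $z$. This expresses $b_m(h^{kl}_z)$ as an infimum over the runs of a finite graph with one counter $z$ and one integer accumulator, with semilinear terminal costs. By Theorem~\ref{th:flat}, it is a semilinear function of $z$.

Let $Z'_{kl}=\N$ if $Z_{kl}$ is infinite, and $Z'_{kl}=Z_{kl}\cup\{0\}$ otherwise. Let $\Theta$ consist of the null matrix and of the matrices $X$ such that, for some $i,k,l$,
\[
z=X_{ik}-X_{il}\in Z'_{kl}\qquad\text{and}\qquad X_{jm}\le X_{ik}+b_m(h^{kl}_z)\ \text{ for all }j,m.
\]
For these, $h_X=X_{ik}+h^{kl}_z$, and $\widehat X$ keeps the entries for which equality holds. This proves (i).

Finally, let $|h|$ be the spread of $(b_m(h))_m$. If $h=h^{kl}_z$ is a single coordinate up to a scalar, then $|h|=O(1)$. Otherwise $b_k(h)=0$, $b_l(h)=-z$ and $|h|=z+O(1)$. So each $Y\in\widehat\Theta$ has spread $|h_Y|+O(1)$, and (ii) follows from (A) and (B).
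\end{proof}

\subsection{Bumps}
Normalize a bump so that $\max_{G^-}x=0$. Its \emph{height} is $z=\max_{G^+}x$. Let $t_j$ be the value of $x$ on the column of $T$ of colour $j$. Its \emph{state} $q$ records the blocks, the colours, and the restrictions of $x$ to $G^+$ and $G^-$, each up to a scalar. There are finitely many states.

Suppose that $(X,A_a\bu)$ and $(XA_a,\bu)$ are bumps, with states $q$ and $q'$. The gaps exceed $2L$. So each block of the second bump arises from the corresponding block of the first, colour by colour, and $A_a$ has no arc from a block to a lower block. The increments $\zeta$ of $z$ and $\gamma_j$ of $t_j$ depend only on $(q,a,q')$. The arcs followed by the colours form a matching of maximal weight between the two middle blocks. Indeed, before normalization, $(A_a)_{kl}\le(xA_a)_l-x_k$, with equality on these arcs.

Let $\Gamma$ be the finite graph formed by the triples $(q,a,q')$ that occur at arbitrarily large widths. Above some width, every step is an edge of $\Gamma$. The \emph{margin} of a bump is $h_X(\bu)-\max_{m\notin T}(x_m+u_m)$.

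\begin{lemma}\label{le:margin}
There is $M$ such that all bumps of large enough width have margin at most $M$.
\end{lemma}

\begin{proof}
Write $\bu=A_w\bu_0$, and move the letters of $w$ one by one from $\bu$ to $X$. The width ends at most equal to the spread of $\bu_0$. While the pairs are bumps, the margin does not decrease, since columns outside $T$ arise from columns outside $T$.

Let $N$ be the number of vertices of $\Gamma$. Stop at a fixed width, above which all steps are edges of $\Gamma$ and the gaps exceed $2NL$. If the initial width is large, the path followed changes some $t_i-t_j$ by a large amount. So its decomposition into simple cycles contains one whose increments $\gamma_j$ are not all equal. Let $(X',\bu')$ be a bump on the path whose state lies on this cycle. Let $\delta$ be its margin, and let $v$ be the word read along the cycle from that state.

The colours follow $r$ paths from $T$ to $T$ labelled $v$, whose weights $\omega_j$ are not all equal. Put $f=h_{X'}(\bu')$ and $f'=h_{X'A_v}(\bu')$. Then $f'\ge f+\max_j\omega_j\ge f-NL$. Paths labelled $v$ never move to a lower block. Those ending outside $T$ therefore contribute at most $f-\delta+D+NL$ to $f'$. Those from $G^-$ to $T$ contribute less than $f-NL$.

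If $\delta>D+2NL$, all optimal paths stay in the middle blocks. By safety, there are $r$ disjoint ones. Since the colours follow matchings of maximal weight, $rf'\le rf+\sum_j\omega_j$. This contradicts $f'\ge f+\max_j\omega_j$.
\end{proof}

Let ${\bf g}_{q,z}$ be the row vector that agrees on $G^\pm$ with a normalized bump of state $q$ and height $z$, and is $-\infty$ on $T$. Put $\beta_j(q,z)=b_m(\bu\mapsto{\bf g}_{q,z}\bu)$, where $m$ is the column of $T$ of colour $j$. This function of $z$ is non-decreasing and $1$-Lipschitz. Whenever $t_j+u_m>{\bf g}_{q,z}\bu$, the pair $(X,\bu)$ is a bump of the same width. So Lemma~\ref{le:margin} gives
\begin{equation}\label{eq:tight}
t_j-M\le\beta_j(q,z)<t_j\qquad\text{for all bumps of large width.}
\end{equation}
In particular, $\beta_j(q,z)\to\infty$ for every vertex $q$ of $\Gamma$.

Consider an edge $(q,a,q')$ of $\Gamma$ and a large $z$. Up to normalization, ${\bf g}_{q,z}A_a$ equals ${\bf g}_{q',z+\zeta}$ on the outer blocks. Its entries on the middle block are bounded above, so they lie below the values $\beta_j(q',z+\zeta)$ and do not affect its product with any $\bu\in\cU$. Testing $\beta_j(q,z)$ on the vectors $A_a\bu$, we find $z_0$ such that
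\begin{equation}\label{eq:edge}
\beta_j(q,z)+\gamma_j\le\beta_j(q',z+\zeta)\qquad\text{for all edges of $\Gamma$ and all }z\ge z_0.
\end{equation}

Call $Y$ \emph{tame} if every nonempty set $\Opt(YA_v,\bu)$ has at most one position in each column and contains a nonempty set $\Opt(X,\bu)$ with $X$ reachable. Reachable matrices are tame, and tame matrices are safe. Tameness is preserved by the generators and does not depend on irrelevant entries.

\begin{lemma}\label{le:lines}
There is $D'\ge D$ with the following property. The matrices $\widehat Y$, where $Y$ is tame and belongs to a bump of width greater than $D'$, lie in a finite union $\Lambda$ of rays. Only finitely many of them have width below any given bound.
\end{lemma}

\begin{proof}
We first show that if a bump $(X,\bu)$ with $X$ reachable has large width $W$, then its state $q$ satisfies
\begin{equation}\label{eq:linear}
\beta_j(q,y)=\lambda_jy+O(1)\qquad(y\to\infty)
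\end{equation}
for all $j$, with rational $\lambda_j$.

Fix a large width $D^*$, exceeding the spreads of $X_0$ and $\bu_0$. Moving letters in both directions, we get a path in $\Gamma$ through the given bump. Its widths exceed $D^*$, and are at most $D^*+2L$ at its two ends. Let $z_1,z,z_2$ be the heights at its start, at the given bump, and at its end.

Fix $j$, and apply Theorem~\ref{th:flat} to each half of the path. The counters are $t_j$ and the height minus its minimum along the path. We get a path that follows two schemes from a finite list independent of $D^*$. It has the same state, height and $t_j$ at the three marked points, and its minimal height is no smaller.

Compare it with any path of $\Gamma$ that has the same start, the same final state and height, and heights at least $z_0$. By \eqref{eq:tight} and \eqref{eq:edge}, the second path gains at most $M$ more in $t_j$. If it gains the same amount, then $|t_j-\beta_j|\le M$ at each of its points.

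Call a cycle of the schemes \emph{frequent} if its exponent exceeds a suitable constant. As $D^*$ is large, we may add or remove a bounded number of copies of frequent cycles while keeping the heights above $z_0$. No such change can preserve the final height and gain more than $M$. So the increments $(\zeta,\gamma_j)$ of all frequent cycles lie on one line $\gamma_j=\lambda_j\zeta$, with $\lambda_j$ in a fixed finite set of rationals. Hence, for some $\kappa_j$,
\[
t_j=\lambda_j\cdot(\text{height})+\kappa_j+O(1)
\]
along the whole path.

Choose colours $i,j$ with $t_i-t_j=W$ at the given bump. Then both $(\lambda_i-\lambda_j)(z-z_1)$ and $(\lambda_i-\lambda_j)(z-z_2)$ are at least $W-O(1)$. So $z-z_1$ and $z-z_2$ are large and have the same sign. For every colour, the first half thus has a frequent cycle whose $\zeta$ has this sign, and the second half has one with the opposite sign. Adding copies of both in the right proportion preserves the endpoints and the gain.

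Suppose that the sign is negative, so that $\lambda_i<\lambda_j$. We can add copies until some height comes within $O(1)$ of $z_0$. There $\beta$ is bounded, so $\kappa_i$ and $\kappa_j$ are $O(1)$. This gives $W=(\lambda_i-\lambda_j)z+O(1)\le O(1)$, a contradiction. So the sign is positive, and we can add arbitrarily many copies. This proves \eqref{eq:linear} along an arithmetic progression, and then for all $y$ by the Lipschitz property.

Now let $(Y,\bu)$ be a bump of large width with $Y$ tame. Some reachable $X$ has $\Opt(X,\bu)=\Opt(Y,\bu)$. Then $(X,\bu)$ is a bump of the same width. By Lemma~\ref{le:ramsey}, $\bu$ determines $G^\pm$ and the shape of $x$ on them, so the two bumps have the same functions $\beta_j$. By \eqref{eq:tight} and \eqref{eq:linear}, $Y$ satisfies $t_j=\lambda_jz+O(1)$ for all $j$. Its width is $(\max_j\lambda_j-\min_j\lambda_j)z+O(1)$. Taking $D'$ large excludes the states for which the $\lambda_j$ are all equal, and the lemma follows.
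\end{proof}

We call the matrices $\widehat Y$ of Lemma~\ref{le:lines} \emph{exceptional}. We take $D'$ larger than the spread of $X_0$, so that $\widehat X_0$ is not exceptional.

\subsection{Proof of Theorem~\ref{th:inv}}
Define $\pr(X)=\widehat X$ for $X\in\Theta$. For $X\notin\Theta$, let $\pr$ delete the entries that are not maximal in their column. This map is semilinear, deletes only irrelevant entries, and equals $\widehat X$ on every safe $X$.

It suffices to find a semilinear set $\cI'$ of tame matrices that contains $\widehat X_0$ and is stable under the \emph{steps} $Y\mapsto\pr(YA_a)$. Then $\cI=\pr^{-1}(\cI')$ satisfies the theorem.

\smallskip
\emph{Step 1: walls and sectors.} Put $K=4D'+2L+1$, and consider matrices with exactly one finite entry in each column. Such a matrix is a \emph{wall matrix} if its finite entries lie in two intervals of length $K+4D'+2L$. It is a \emph{sector matrix} if its columns split into three blocks with the following properties. Each block has one finite entry in each row and spread at most $2D'$. The maxima of the blocks, called their \emph{levels}, differ by at least $K$.

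Let $\cL$ be the union of $\widehat\Theta$ and the set of wall matrices. It is a finite union of rays, and on a ray of wall matrices $V$ takes at most two values.

Let $Y=\widehat Y$ be tame, fat and not exceptional. Then each column lies in a transversal of spread at most $D'$. By considering the three entries of the first row, we see that
\begin{equation}\label{eq:alt}
\text{$Y$ is a sector matrix, or its entries lie in two intervals of length $K+4D'$.}
\end{equation}

Choose $D''>D'+2L$ so that no bump of width greater than $D''-2L$ involves a wall or sector matrix. Start from the finitely many exceptional matrices of width at most $D''$. Let $\cB$ be their closure under the steps that stay in $\Lambda$ and change the spread by at most $2L$. It consists of tame matrices, and it is semilinear by Lemma~\ref{le:one}.

A step into an exceptional matrix of width greater than $D''$ comes from a bump of width greater than $D''-2L$, and changes the spread by at most $2L$. Hence:
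\begin{equation}\label{eq:B}
\parbox{0.8\textwidth}{$\cB$ contains all exceptional wall matrices. It also contains all exceptional successors of tame matrices that lie in $\cB$, lie in $\cL$, or are sector matrices.}
\end{equation}
Let $\mathcal J$ consist of $\widehat X_0$ and the successors of the elements of $\cB$. This is a semilinear set of tame matrices.

\smallskip
\emph{Step 2: labels.} A \emph{label} of $Y$ is a pair $(e,e')$ of positions of finite entries, possibly equal. It is \emph{unsound} if, for some $v$ and $\bu$, the set $O=\Opt(YA_v,\bu)$ has one of the following defects:
\begin{itemize}
\item two distinct positions of $O$ lie in one column and arise from $e$ and $e'$;
\item a position of $O$ arises from $e$, and $O$ contains no nonempty $\Opt(X,\bu)$ with $X$ reachable.
\end{itemize}
A matrix is tame exactly when all its labels are sound. Two operations preserve soundness.

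The first replaces $Y$ by $YA_a$, with some irrelevant entries deleted, and replaces the label by positions arising from $e$ and $e'$. A defect for the new matrix is then a defect for the old one.

The second, called \emph{raising}, replaces $Y$ by a matrix $Y'\ge Y$ that agrees with $Y$ at $e$ and $e'$. Consider a defect for $Y'$. On passing back to $Y$, the optimal value is unchanged. The set $O$ can only shrink, and it keeps the positions that arise from the label. So the defect persists.

We apply these operations to labelled sector matrices in two ways. We may multiply by $A_a$ and keep the column maxima, provided that the result is a sector matrix. We may also raise by $1$ a block that contains neither $e$ nor $e'$, with the same proviso.

Entries in different blocks are more than $2L$ apart. So in the first operation the new blocks arise from the old ones in order, and their levels move by constants. These operations therefore form a 2-VASS. Its counters are the two differences of levels minus $K$, and its states record the label and the shapes of the blocks. We call its runs \emph{sector runs}.

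Partition the labelled matrices of $\cL$ into rays, each lying inside or outside the set of wall matrices. A ray $\{Y+kV\}$ with label $(e,e')$ is
\begin{itemize}
\item \emph{split} if $V_e\ne V_{e'}$;
\item \emph{extreme} if $V_e=V_{e'}$ is the largest or the smallest entry of $V$;
\item \emph{middle} otherwise, in which case it lies in $\widehat\Theta$.
\end{itemize}
By subdividing, we may assume that $|V_e-V_{e'}|$ on split rays and the spread of $V$ on middle rays are all equal to one number $p_0$.

Start with all labelled matrices of $\mathcal J\cap\cL$. Add those of $\cL$ obtained from a labelled sector matrix of $\mathcal J$ by a sector run and a step. Let $\cG$ be the closure of this semilinear set under the following moves:
\begin{enumerate}[(M1)]
\item a labelled step from $\cL$ to $\cL$;
\item a sector run from a matrix that is both a wall and a sector matrix, followed by a labelled step into $\cL$;
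\item on an extreme ray, $k\mapsto k+1$ if $V_e$ is the smallest entry of $V$, and $k+1\mapsto k$ if it is the largest.
\end{enumerate}
Up to a scalar, (M3) is a raising. So all elements of $\cG$ are sound.

\smallskip
\emph{Step 3: $\cG$ is semilinear.} We check the hypotheses of Lemma~\ref{le:one}. The moves are semilinear by Theorem~\ref{th:flat}. By (M3), $\cG$ meets each extreme ray in an interval. So condition (a) holds for all moves from or to extreme rays.

A step changes $Y_e-Y_{e'}$ by at most $2L$. For (M1) between split rays, $k'-k$ is therefore bounded. For (M1) between a split ray and a middle ray, the index on the split ray is bounded. For (M1) between middle rays, Lemma~\ref{le:thin}(ii) applies.

It remains to treat (M2) from a split ray of wall matrices. After discarding finitely many starting points, $e$ and $e'$ lie in different blocks throughout the run. If the target ray is middle, the run ends with these two blocks at bounded distance. The entries of the target then lie in two bounded intervals. Since $V$ takes at least three values on a middle ray, the target is bounded. So assume that the target ray is split.

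Let $z>0$ be the difference between the levels of the two labelled blocks. Let $c$ be the level of the third block relative to the lower of the two. The run takes place in a translate of one of the cones
\[
c\le0\le z,\qquad 0\le c\le z,\qquad 0\le z\le c,
\]
which we call $C$. The source ray has direction $(1,\sigma)$, with $\sigma\in\{0,1\}$, along the boundary of $C$. The source and target indices are $z/p_0$ plus constants, evaluated at the start and at the end of the run.

Fix the last state, letter and label. The points from which the last step is possible form a semilinear set, and $c$ can be raised. After splitting into cases and discarding bounded targets, the condition at the end of the run becomes the following: $z$ lies in a given progression, and $c\le\mu z+\kappa$. Here $(1,\mu)\in C$, or else there is no condition on $c$. If there is no condition, or if $\mu\ge\sigma$, we translate the whole run by a suitable multiple of $(1,\sigma)$. This gives (b) with $p=p'$.

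Suppose that $\mu<\sigma$, and use the coordinates $\xi=c-\mu z$ and $\eta=\sigma z-c$. The cone $C$ contains the quadrant $\xi,\eta\ge0$ and lies in the half-plane $\eta\ge0$. Raising adds $(1,-1)$. A shift by $(\xi,0)$ moves along the source ray, and a shift by $(0,\eta)$ preserves the final condition, in both cases for suitable multiples. Also, $\xi+\eta$ is proportional to $z$.

By Theorem~\ref{th:flat}, we may restrict to runs following one scheme. By passing to powers of the cycles and splitting into cases, we may assume that all cycles have integer increments $(\Delta\xi,\Delta\eta)$ and exponents at least $1$. The valid choices of source index and exponents are given by linear inequalities and a congruence. They form finitely many linear sets, whose periods solve the homogeneous system. Fix one of these sets. If no period changes the source index, then (a) holds.

Otherwise, such a period defines a polygonal path in $C$, made of multiples of the increments of the cycles in their order. It goes from a point $(\xi_0,0)$ with $\xi_0>0$ to the region $\xi\le0$. Stop it when it first reaches $\xi=0$. It then stays in the quadrant. We distinguish three cases. In each we insert extra cycles into a run, at places where the run already executes them. The run is only shifted by vectors of the quadrant, so it remains valid.

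\emph{Case 1: the path ends at the origin.} Superposing multiples of the path on a run moves the source and fixes the target. This gives (b) with $p'=0$.

\emph{Case 2: some segment has $\Delta\xi\le0\le\Delta\eta$.} Insert copies of the corresponding cycle, and put $\Delta=\Delta\xi+\Delta\eta$. If $\Delta=0$, shift the source by $(-\Delta\xi,0)$ for each copy; this gives $p=p'$. If $\Delta>0$, follow each copy by $-\Delta\xi$ raisings; the net shift is $(0,\Delta)$, which gives $p=0$. If $\Delta<0$, follow each copy by $\Delta\eta$ raisings and shift the source by $(-\Delta,0)$; this gives $p'=0$. The raisings are valid by convexity.

\emph{Case 3: neither of the above.} The ratio $\eta/\xi$ goes from $0$ to $+\infty$ along the path. It can increase only on two kinds of segments. The first kind has both increments positive and slope greater than the current ratio. The second has both increments negative and slope smaller than the current ratio. The last segment is of the second kind. Let $\theta'$ be the first segment of the second kind. Before it, the ratio has risen above the slope of $\theta'$. So some earlier segment $\theta$ of the first kind has a greater slope than $\theta'$. A positive combination of $\theta$ and $\theta'$ then equals $(0,\eta_1)$ with $\eta_1>0$. Inserting it gives (b) with $p=0$.

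By Lemma~\ref{le:one}, $\cG$ is semilinear.

\smallskip
\emph{Step 4: the invariant.} Let $\cG'$ be the set of labelled matrices reached by sector runs from the wall matrices of $\cG$ that are sector matrices, or from the labelled sector matrices of $\mathcal J$. It is semilinear, and its elements are sound. Let $\cI'$ consist of:
\begin{itemize}
\item the matrices of $\cB$;
\item the matrices of $\cL$ all of whose labels belong to $\cG$;
\item the sector matrices all of whose labels belong to $\cG'$.
\end{itemize}
This is a semilinear set of tame matrices. By \eqref{eq:alt} and \eqref{eq:B}, it contains $\mathcal J$, and in particular $\widehat X_0$.

Let $Y\in\cI'$ and $Y'=\pr(YA_a)$. Then $Y'$ is tame, and every label of $Y'$ arises from a label of $Y$. If $Y\in\cB$, then $Y'\in\mathcal J$. If $Y'$ is exceptional, then $Y'\in\cB$ by \eqref{eq:B}. Assume that neither holds. If $Y'\in\cL$, then all its labels are in $\cG$ by (M1) or (M2).

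Otherwise, by \eqref{eq:alt}, $Y'$ is a fat sector matrix and not a wall matrix. By Lemma~\ref{le:thin}(iii), $Y$ is fat. If $Y$ is a wall matrix, it is not exceptional, by \eqref{eq:B}. It is then a sector matrix, since the other alternative in \eqref{eq:alt} would make $Y'$ a wall matrix. In every case, $Y$ is a sector matrix with all its labels in $\cG'$, and the step to $Y'$ is a transition of the 2-VASS. Hence $Y'\in\cI'$. \qed

\section{{\bf Summary and open issues}}

The table gives the status of the basic questions for rational generators.

\begin{center}
\begin{tabular}{l|l|l}
Question & Range & Status\\ \hline
$\urk(\SG)\ge1$ & all $n$ & Decidable (mortality)\\
$\urk(\SG)=n$ & all $n$ & Polynomial \cite{GIMM}\\
$\urk(\SG)\ge r$ & $n\le3r$ & Decidable, Theorem~\ref{th:main}\\
$\urk(\SG)\ge r$ & $r\ge2$, $n>3r$ & Undecidable, Theorem~\ref{th:main}\\
Computing $\urk(\SG)$ & & Possible if and only if $n\le6$
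\end{tabular}
\end{center}

Our algorithm searches for a frame and an invariant whose sizes we do not bound, so it yields no complexity estimate.

\begin{problem}
What is the complexity of deciding $\urk(\SG)\ge r$ for $n\le3r$? Is it polynomial when $n-r$ is fixed?
\end{problem}

The reduction of Section~\ref{se:undec} uses many generators, whereas that of \cite{DGM} uses seven. With a universal machine, only $R$ depends on the input, so the number of generators can be fixed, but it remains large.

\begin{problem}
What is the least dimension in which the ultimate rank of semigroups with two generators is not computable?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ABK} S.~Almagor, U.~Boker, and O.~Kupferman. What's decidable about weighted automata? \emph{Inform. and Comput.}, 282:104651, 2022.
\bibitem{BCOQ} F.~Baccelli, G.~Cohen, G.~J. Olsder, and J.-P. Quadrat. \emph{Synchronization and Linearity}. Wiley, 1992.
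\bibitem{BFGHM} M.~Blondin, A.~Finkel, S.~G\"oller, C.~Haase, and P.~McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. In \emph{LICS}, 2015. arXiv:1412.4259.
\bibitem{Conway} J.~H. Conway. Unpredictable iterations. In \emph{Proc. Number Theory Conference}, Boulder, 1972.
\bibitem{DGM} L.~Daviaud, P.~Guillon, and G.~Merlet. Comparison of max-plus automata and joint spectral radius of tropical matrices. In \emph{MFCS}, LIPIcs 83, 19:1--19:14, 2017. arXiv:1612.02647.
\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16:285--296, 1966.
\bibitem{GIMM} P.~Guillon, Z.~Izhakian, J.~Mairesse, and G.~Merlet. The ultimate rank of tropical matrices. arXiv:1305.4260, 2013.
\bibitem{Krob} D.~Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. \emph{Internat. J. Algebra Comput.}, 4:405--425, 1994.
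\bibitem{Leroux} J.~Leroux. The general vector addition system reachability problem by Presburger inductive invariants. \emph{Log. Methods Comput. Sci.}, 6(3), 2010.
\bibitem{LS} J.~Leroux and G.~Sutre. On flatness for 2-dimensional vector addition systems with states. In \emph{CONCUR}, LNCS 3170, 2004.
\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Oka} K.~Oka. Two-state max-plus comparison is decidable. arXiv:2609.00678, 2026.
\end{thebibliography}

\end{document}
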